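\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Restricted testing via doubling dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the Hardy--Littlewood maximal function or a fractional integral. By
a theorem of Hyt\"onen, Li and Sawyer, the inequality
\begin{equation*}
\int_{\mathbb{R}^n}T(f\sigma)^2\,d\omega\le C\int_{\mathbb{R}^n}f^2\,d\sigma
\end{equation*}
is characterized by the (fractional) $A_2$ condition together with testing on
only those cubes for which $|\Gamma Q|_\sigma\le D|Q|_\sigma$, and, in the
fractional case, the dual testing condition. We give a short self-contained
proof, valid for every $\Gamma>1$ with $D=(2\Gamma)^{2n}$. Each dyadic cube is
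compared with its first doubling dilate, and the cost of the dilation is
recovered from a geometric gain in the Carleson embedding. For the maximal
function the whole proof takes about a page.
\end{abstract}

\maketitle

\section{Introduction}

In 1982 Sawyer \cite{Saw1} proved that the Hardy--Littlewood maximal function
$T=M$ satisfies the two weight inequality
\begin{equation}\label{norm}
\int_{\mathbb{R}^n}T(f\sigma)^2\,d\omega\le
\mathfrak{N}_T(\sigma,\omega)^2\int_{\mathbb{R}^n}f^2\,d\sigma,
\qquad f\ge0,
\end{equation}
with a finite constant as soon as it satisfies
\begin{equation*}
\int_Q T(\mathbf{1}_Q\sigma)^2\,d\omega\le C|Q|_\sigma
\qquad\text{for all cubes }Q.
\end{equation*}
Here $|E|_\sigma$ stands for $\sigma(E)$. Six years later he characterized
\eqref{norm} for fractional integrals by a pair of dual testing conditions
\cite{Saw2}. Dyadic versions of that result followed in work of Nazarov, Treil
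and Volberg \cite{NTV2} and of Lacey, Sawyer and Uriarte-Tuero \cite{LSU}. In
2018, prompted by nonhomogeneous Calder\'on--Zygmund theory, Hyt\"onen, Li and
Sawyer \cite{HLS} (see also \cite{LiSa}) showed that for both operators one may
test on doubling cubes alone, provided that the $A_2$ condition holds. The
present paper gives a simpler proof of their result.

\begin{description}
\item[Point of departure] Under the $A_2$ condition every cube $R$ of positive
measure has a first concentric dilate $R^*$ that is doubling, and one would like
to test on $R^*$ in place of $R$. The obstacle is that the dilates of disjoint
cubes overlap, and spill out of any cube that is fixed in advance. We avoid it
by selecting cubes according to the size of
\begin{equation*}
\frac{1}{|R^*|_\sigma}\int_R f\,d\sigma .
\end{equation*}
The mass of each selected dilate is then controlled by an integral over the
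\emph{undilated} cube, so overlaps do not matter. Moreover, if $R^*$ is reached
after $k$ nondoubling steps, this average is at most $D^{-k}\|f\|_\infty$, and
that gain pays for the dilation.
\end{description}

We keep the notation of \cite{HLS}. Throughout, $\sigma$ and $\omega$ are
locally finite positive Borel measures on $\mathbb{R}^n$, and $\mathcal{P}^n$
is the family of half-open axis-parallel cubes\footnote{The proofs are the same
if $\mathcal{P}^n$ is taken to consist of closed, or of open, cubes: keep the
dyadic cubes half-open and take their dilates to be of the chosen type.} whose
side length $\ell(Q)$ is an integer power of $2$. The dilate $\lambda Q$ has the
centre of $Q$ and side length $\lambda\ell(Q)$. For a positive measure $\mu$ and
$0<\alpha<n$, put
\begin{equation*}
M(\mu)(x):=\sup_{x\in Q\in\mathcal{P}^n}\frac{|Q|_\mu}{|Q|},\qquad
I_\alpha(\mu)(x):=\int_{\mathbb{R}^n}|x-y|^{\alpha-n}\,d\mu(y),
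\end{equation*}
the kernel being $+\infty$ on the diagonal. Given $\Gamma,D>1$, call
$Q\in\mathcal{P}^n$ \emph{doubling} if $|\Gamma Q|_\sigma\le D|Q|_\sigma$. For
$T=M$ or $T=I_\alpha$, let $\mathfrak{N}_T(\sigma,\omega)$ be the best constant
in \eqref{norm}, and let $\mathfrak{T}_T^D(\Gamma)(\sigma,\omega)$ be the best
constant in
\begin{equation}\label{test}
\int_Q T(\mathbf{1}_Q\sigma)^2\,d\omega\le
\mathfrak{T}_T^D(\Gamma)(\sigma,\omega)^2\,|Q|_\sigma
\qquad\text{for all doubling }Q\in\mathcal{P}^n.
\end{equation}
The Muckenhoupt constants are
\begin{equation*}
A_2^\alpha(\sigma,\omega):=\sup_{Q\in\mathcal{P}^n}
\frac{|Q|_\sigma|Q|_\omega}{\ell(Q)^{2(n-\alpha)}},\quad 0\le\alpha<n,
\qquad A_2:=A_2^0 .
\end{equation*}
Finally, $\Lambda$ denotes the least power of $2$ with $\Lambda\ge\Gamma$. Since
$\Lambda<2\Gamma$, the choice $D=(2\Gamma)^{2n}$ is admissible in both theorems
below. Implicit constants depend only on $n$, $\Gamma$, $D$ and $\alpha$.

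The first theorem is \cite[Theorem 1]{HLS}, with explicit constants.

\begin{theorem}\label{thm:max}
Let $\Gamma>1$ and $D>\Lambda^{2n}$. For all $\sigma$ and $\omega$,
\begin{equation*}
\mathfrak{N}_M(\sigma,\omega)\approx
\mathfrak{T}_M^D(\Gamma)(\sigma,\omega)+\sqrt{A_2(\sigma,\omega)}.
\end{equation*}
In fact, whenever $A_2(\sigma,\omega)<\infty$,
\begin{equation}\label{explicit}
\mathfrak{N}_M(\sigma,\omega)\le
\frac{2\cdot 8^n}{\sqrt{1-\Lambda^{2n}/D}}\;
\mathfrak{T}_M^D(\Gamma)(\sigma,\omega).
\end{equation}
\end{theorem}

\begin{remark}
The finiteness of $A_2$ cannot be dropped, by \cite[Example 1]{HLS}. Testing on
all cubes with $|\Gamma Q|_\sigma$ on the right implies \eqref{test}, with the
constant multiplied by $\sqrt D$. So the intermediate result
\cite[Theorem 2]{HLS} is here a consequence of Theorem \ref{thm:max}.
\end{remark}

The second theorem is \cite[Theorem 3]{HLS}.

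\begin{theorem}\label{thm:frac}
Let $\Gamma>1$, $D>\Lambda^{2n}$ and $0<\alpha<n$. For all $\sigma$ and
$\omega$,
\begin{equation*}
\mathfrak{N}_{I_\alpha}(\sigma,\omega)\approx
\mathfrak{T}_{I_\alpha}^D(\Gamma)(\sigma,\omega)
+\mathfrak{T}_{I_\alpha}^D(\Gamma)(\omega,\sigma)
+\sqrt{A_2^\alpha(\sigma,\omega)}.
\end{equation*}
\end{theorem}

The proof of Theorem \ref{thm:max} in \cite{HLS} combines random grids, good and
bad cubes, Whitney decompositions, a maximum principle and principal cubes, and
ends with truncation and absorption. None of these is needed for our proof of
that theorem. For fractional integrals, \cite{HLS} proves a good-$\lambda$
inequality and relies on Sawyer's characterizations of the weak and strong type
inequalities.

The closest short argument is due to Chen and Lacey \cite{ChLa}; see \cite{CCK}
for a multilinear version. It moves along dyadic ancestors inside a fixed cube
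and then invokes Sawyer's theorem. Its hypothesis is testing on every cube that
has \emph{some} doubling parent. As explained in \cite{HLS}, that is a larger
class of cubes, so the result is weaker than Theorem \ref{thm:max}. Chen and
Lacey also state a fractional theorem with concentric doubling, for which they
refer to a sketch based on the same argument.

Our ingredients have well-known antecedents. The first doubling dilate of a cube
is a basic tool of Tolsa \cite{Tol}, and averages with an enlarged cube in the
denominator appear in \cite{NTV1,Tol}. That $A_2$ rules out persistent failure
of doubling is used in both \cite{HLS} and \cite{ChLa}. Lemma \ref{lem:pack} is
the Marcinkiewicz argument behind the Carleson embedding theorem, and
interpolation of this kind underlies the classical treatments of $M$ in
\cite{Saw1,Jaw}. What is new, as far as we know, is to sort the cubes by the
number of steps to their doubling dilate and to extract a summable gain from the
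embedding. Subsection \ref{sub:principal} is not new. It reproduces the parallel
stopping argument of Hyt\"onen \cite[Section 6]{Hyt} for the dyadic form of
Sawyer's theorem, so that no two weight theorem has to be quoted.

\section{Preliminaries}

A \emph{dyadic grid} is a family $\mathcal{D}\subset\mathcal{P}^n$ in which the
cubes of each side length $2^j$ partition $\mathbb{R}^n$, and any two cubes are
nested or disjoint. We fix such a grid, together with $\Gamma>1$ and
$D>\Lambda^{2n}$.

\subsection{Doubling dilates}

\begin{lemma}\label{lem:dilate}
Suppose that $\omega\ne0$ and that $A_2^\alpha(\sigma,\omega)<\infty$ for some
$0\le\alpha<n$. If $R\in\mathcal{D}$ and $|R|_\sigma>0$, then there is a least
integer $k=k(R)\ge0$ for which $R^*:=4\Lambda^kR$ is doubling, and
\begin{equation}\label{gain}
|R|_\sigma\le D^{-k}|R^*|_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_j:=4\Lambda^jR\in\mathcal{P}^n$. If $Q_j$ is not doubling, then
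$|Q_{j+1}|_\sigma\ge|\Gamma Q_j|_\sigma>D|Q_j|_\sigma$. Hence
$|Q_k|_\sigma\ge D^k|R|_\sigma$ as long as none of $Q_0,\dots,Q_{k-1}$ is
doubling. If this went on forever, we would have
\begin{equation*}
|Q_k|_\omega\le A_2^\alpha(\sigma,\omega)
\frac{(4\Lambda^k\ell(R))^{2(n-\alpha)}}{D^k|R|_\sigma}\longrightarrow0 .
\end{equation*}
This is impossible, because $Q_k$ increases to $\mathbb{R}^n$ and $\omega\neq0$.
\end{proof}

In the setting of the lemma, let $\mathcal{D}_k$ consist of the cubes
$R\in\mathcal{D}$ with $|R|_\sigma>0$ and $k(R)=k$. Dilation by $\lambda\ge1$
moves each face of a cube outward by $(\lambda-1)/2$ times the side length. All
cubes in $\mathcal{D}_k$ are dilated by the same factor, so
\begin{equation}\label{nested}
R,P\in\mathcal{D}_k,\quad R\subset P\quad\Longrightarrow\quad R^*\subset P^* .
\end{equation}

\subsection{A packing estimate}

\begin{lemma}\label{lem:pack}
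Let $\mathcal{S}\subset\mathcal{D}$ be finite, let $\delta>0$, and let $m_R>0$
satisfy $|R|_\sigma\le\delta m_R$ for $R\in\mathcal{S}$. Given
$0\le f\in L^2(\sigma)$, put $a_R:=m_R^{-1}\int_Rf\,d\sigma$, and let
$\mathcal{S}(t)$ be the family of maximal cubes in
$\{R\in\mathcal{S}:a_R>t\}$. Then
\begin{equation*}
\int_0^\infty 2t\sum_{P\in\mathcal{S}(t)}m_P\,dt\le
4\delta\,\|f\|_{L^2(\sigma)}^2 .
\end{equation*}
\end{lemma}

\begin{proof}
For $P\in\mathcal{S}(t)$ we have
\begin{equation*}
t\,m_P<\int_Pf\,d\sigma\le
\frac t2\,m_P+\int_P\Big(f-\frac{t}{2\delta}\Big)_+d\sigma .
\end{equation*}
These cubes are disjoint, so
$2t\sum_{P\in\mathcal{S}(t)}m_P\le4\int(f-\frac{t}{2\delta})_+\,d\sigma$. Now
integrate in $t$, using
$\int_0^\infty(f-\frac{t}{2\delta})_+\,dt=\delta f^2$.
\end{proof}

\section{The maximal function: proof of Theorem \ref{thm:max}}

Write $\mathfrak{T}:=\mathfrak{T}_M^D(\Gamma)(\sigma,\omega)$. Taking
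$f=\mathbf{1}_Q$ in \eqref{norm} gives $\mathfrak{T}\le\mathfrak{N}_M$. It also
gives $\sqrt{A_2}\le\mathfrak{N}_M$, since
$M(\mathbf{1}_Q\sigma)\ge|Q|_\sigma/|Q|$ on $Q$. It remains to prove
\eqref{explicit}. We may assume that $\omega\ne0$, so that Lemma
\ref{lem:dilate} applies. Fix $0\le f\in L^2(\sigma)$, and for
$\mathcal{S}\subset\mathcal{D}_k$ set
\begin{equation*}
M_{\mathcal{S}}f:=\sup_{R\in\mathcal{S}}
\frac{\mathbf{1}_{R^*}}{|R^*|}\int_Rf\,d\sigma,\qquad M_\emptyset f:=0.
\end{equation*}

Let $Q\in\mathcal{P}^n$ with $\int_Qf\,d\sigma>0$. At most $2^n$ cubes of
$\mathcal{D}$ with side length $\ell(Q)$ meet $Q$, so one of them, say $R$,
satisfies $\int_Qf\,d\sigma\le2^n\int_Rf\,d\sigma$. Then $R\in\mathcal{D}_k$ for
some $k$. Also $Q\subset4R\subset R^*$ and $|R^*|=(4\Lambda^k)^n|Q|$. Therefore
\begin{equation}\label{pointwise}
M(f\sigma)\le 8^n\sup_{k\ge0}\Lambda^{nk}M_{\mathcal{D}_k}f .
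\end{equation}

Now fix $k$ and a finite family $\mathcal{S}\subset\mathcal{D}_k$. We use Lemma
\ref{lem:pack} and its notation with $m_R=|R^*|_\sigma$ and $\delta=D^{-k}$, as
\eqref{gain} permits. If $R\in\mathcal{S}$ and $0<t<a_R$, then $R$ lies in some
$P\in\mathcal{S}(t)$. By \eqref{nested} we have $R^*\subset P^*$, and so
$|R^*|_\sigma/|R^*|\le M(\mathbf{1}_{P^*}\sigma)$ on $R^*$. Thus
\begin{equation*}
\Big(\frac{\mathbf{1}_{R^*}}{|R^*|}\int_Rf\,d\sigma\Big)^2
=\int_0^{a_R}2t\,\mathbf{1}_{R^*}\Big(\frac{|R^*|_\sigma}{|R^*|}\Big)^2dt
\le\int_0^\infty2t\sum_{P\in\mathcal{S}(t)}
\mathbf{1}_{P^*}M(\mathbf{1}_{P^*}\sigma)^2\,dt .
\end{equation*}
The right side does not depend on $R$, so it dominates $(M_{\mathcal{S}}f)^2$.
Integrate against $\omega$. Every $P^*$ is doubling, so \eqref{test} and Lemma
\ref{lem:pack} give
\begin{equation*}
\int(M_{\mathcal{S}}f)^2\,d\omega\le
\mathfrak{T}^2\int_0^\infty2t\sum_{P\in\mathcal{S}(t)}|P^*|_\sigma\,dt
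\le4D^{-k}\,\mathfrak{T}^2\|f\|_{L^2(\sigma)}^2 .
\end{equation*}
By monotone convergence the same bound holds for $M_{\mathcal{D}_k}f$. Hence, by
\eqref{pointwise},
\begin{equation*}
\int M(f\sigma)^2\,d\omega\le
4\cdot64^n\,\mathfrak{T}^2\|f\|_{L^2(\sigma)}^2
\sum_{k\ge0}\Big(\frac{\Lambda^{2n}}{D}\Big)^k,
\end{equation*}
which is \eqref{explicit}. \qed

\begin{remark}
The proof tests only on cubes $4\Lambda^kR$ with $R\in\mathcal{D}$, a countable
family. The measure $\sigma+\omega$ charges only countably many hyperplanes
perpendicular to the axes. So, after a suitable translation of $\mathcal{D}$,
all these cubes have null boundary, and it suffices to test on such cubes. This
recovers \cite[Remark 1]{HLS}.
\end{remark}

\section{Fractional integrals: proof of Theorem \ref{thm:frac}}

The norm $\mathfrak{N}_{I_\alpha}(\sigma,\omega)$ is symmetric in the two
measures by duality, so it dominates both testing constants. It also dominates a
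multiple of $\sqrt{A_2^\alpha}$, because
$I_\alpha(\mathbf{1}_Q\sigma)\ge(\sqrt n\,\ell(Q))^{\alpha-n}|Q|_\sigma$ on $Q$.
For the converse we may assume that $\sigma,\omega\ne0$, and that $A_2^\alpha$
and both testing constants are finite.

\subsection{The dyadic model}

For a dyadic grid $\mathcal{D}$, let
\begin{equation*}
I_\alpha^{\mathcal{D}}(\mu):=
\sum_{R\in\mathcal{D}}\ell(R)^{\alpha-n}|R|_\mu\mathbf{1}_R .
\end{equation*}
We recall two standard comparisons with $I_\alpha$. First, the $2^n$ shifted
grids
\begin{equation*}
\mathcal{D}^\tau:=\big\{2^j([0,1)^n+m+(-1)^j\tau):
j\in\mathbb{Z},\ m\in\mathbb{Z}^n\big\},\qquad\tau\in\{0,\tfrac13\}^n,
\end{equation*}
satisfy
\begin{equation}\label{third}
I_\alpha(\mu)\le6^n\sum_\tau I_\alpha^{\mathcal{D}^\tau}(\mu).
\end{equation}
To compare the kernels at $x\ne y$, choose $j$ with $3|x-y|<2^j\le6|x-y|$. The
segment from $x_i$ to $y_i$ cannot meet both $2^j\mathbb{Z}$ and
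$2^j(\mathbb{Z}+(-1)^j/3)$. Hence, for some $\tau$, one cube of
$\mathcal{D}^\tau$ with side length $2^j$ contains both $x$ and $y$. At $x=y$
both kernels are infinite.

Second, if cubes $Q_i\in\mathcal{P}^n$ have distinct side lengths and
$x\in Q_i\subset Q$ for all $i$, then
\begin{equation}\label{chain}
\sum_i\ell(Q_i)^{\alpha-n}|Q_i|_\sigma\lesssim I_\alpha(\mathbf{1}_Q\sigma)(x).
\end{equation}
Indeed, $y\in Q_i$ forces $\ell(Q_i)\ge|x-y|/\sqrt n$. Summing a geometric
series gives
$\sum_i\ell(Q_i)^{\alpha-n}\mathbf{1}_{Q_i}(y)\lesssim
|x-y|^{\alpha-n}\mathbf{1}_Q(y)$, and we integrate this against $\sigma$.

\subsection{From doubling cubes to all sets}

\begin{proposition}\label{prop:sets}
For every dyadic grid $\mathcal{D}$ and every Borel set $E$ with
$|E|_\sigma<\infty$,
\begin{equation*}
\|I_\alpha^{\mathcal{D}}(\mathbf{1}_E\sigma)\|_{L^2(\omega)}\lesssim
\mathfrak{T}_{I_\alpha}^D(\Gamma)(\sigma,\omega)\,|E|_\sigma^{1/2}.
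\end{equation*}
\end{proposition}

\begin{proof}
Denote the testing constant by $\mathfrak{T}$, and fix a finite family
$\mathcal{S}\subset\mathcal{D}_k$. Define $a_R$ and $\mathcal{S}(t)$ as in Lemma
\ref{lem:pack}, with $f=\mathbf{1}_E$ and $m_R=|R^*|_\sigma$. Then
$a_R=|E\cap R|_\sigma/|R^*|_\sigma\le D^{-k}$ by \eqref{gain}, and therefore
\begin{equation*}
\sum_{R\in\mathcal{S}}\ell(R)^{\alpha-n}|E\cap R|_\sigma\mathbf{1}_R
=(4\Lambda^k)^{n-\alpha}\int_0^{D^{-k}}h_t\,dt,\qquad
h_t:=\sum_{R\in\mathcal{S}:\ a_R>t}
\ell(R^*)^{\alpha-n}|R^*|_\sigma\mathbf{1}_R .
\end{equation*}
The function $h_t$ vanishes outside the disjoint cubes $P\in\mathcal{S}(t)$. If
$x\in P$, the cubes $R$ contributing to $h_t(x)$ lie in $P$ and have distinct
side lengths. So \eqref{nested} and \eqref{chain} give
$h_t(x)\lesssim I_\alpha(\mathbf{1}_{P^*}\sigma)(x)$. Testing on the cubes
$P^*$, we obtain
\begin{equation*}
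\|h_t\|_{L^2(\omega)}^2\lesssim
\mathfrak{T}^2\sum_{P\in\mathcal{S}(t)}|P^*|_\sigma
\le\frac{\mathfrak{T}^2}{t}\sum_{P\in\mathcal{S}(t)}|E\cap P|_\sigma
\le\frac{\mathfrak{T}^2}{t}|E|_\sigma .
\end{equation*}
Apply Minkowski's inequality in $t$, let $\mathcal{S}$ increase to
$\mathcal{D}_k$, and sum over $k$. This yields
\begin{equation*}
\|I_\alpha^{\mathcal{D}}(\mathbf{1}_E\sigma)\|_{L^2(\omega)}\lesssim
\mathfrak{T}\,|E|_\sigma^{1/2}\sum_{k\ge0}\Lambda^{k(n-\alpha)}D^{-k/2},
\end{equation*}
and the series converges because $D>\Lambda^{2n}$.
\end{proof}

By \eqref{third} and duality, the proposition with the measures interchanged
already gives the sufficiency of restricted testing for the weak type inequality
treated in \cite[Section 5]{HLS}. For the strong type we need it only when $E$
is a cube.

\subsection{Principal cubes}\label{sub:principal}

Restricted testing plays no further role, and we finish as in \cite{Hyt}. Let
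$K$ be the sum of the two testing constants in Theorem \ref{thm:frac}. By
\eqref{third}, duality and monotone convergence, it suffices to prove that
\begin{equation}\label{bilinear}
\sum_{R\in\mathcal{S}}\ell(R)^{\alpha-n}\int_Rf\,d\sigma\int_Rg\,d\omega
\lesssim K\|f\|_{L^2(\sigma)}\|g\|_{L^2(\omega)}
\end{equation}
for nonnegative $f\in L^2(\sigma)$ and $g\in L^2(\omega)$, where $\mathcal{S}$
is any finite family of cubes from one grid $\mathcal{D}$ with
$|R|_\sigma|R|_\omega>0$. Write $\langle f\rangle_R$ for the $\sigma$-average of
$f$ on $R$, and $\langle g\rangle_R$ for the $\omega$-average of $g$.

Build $\mathcal{F}\subset\mathcal{S}$ by starting from the maximal cubes of
$\mathcal{S}$ and adding, for each $F$ already chosen, the maximal cubes
$R\in\mathcal{S}$ with $R\subset F$ and
$\langle f\rangle_R>2\langle f\rangle_F$. If $\pi R$ is the smallest cube of
$\mathcal{F}$ containing $R\in\mathcal{S}$, then
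$\langle f\rangle_R\le2\langle f\rangle_{\pi R}$. Apply Lemma \ref{lem:pack} to
$\mathcal{F}$, with $m_F=|F|_\sigma$ and $\delta=1$. By construction,
$F\in\mathcal{F}(t)$ whenever
$\frac12\langle f\rangle_F\le t<\langle f\rangle_F$, so
\begin{equation}\label{carleson}
\sum_{F\in\mathcal{F}}\langle f\rangle_F^2|F|_\sigma\le
\tfrac{16}{3}\|f\|_{L^2(\sigma)}^2 .
\end{equation}
Define $\mathcal{G}$ and $\pi'$ in the same way from $g$ and $\omega$.

The cubes $\pi R$ and $\pi'R$ are nested, so by symmetry we need only consider
the terms of \eqref{bilinear} with $\pi'R\subset\pi R$. For such a term put
$F=\pi R$ and $G=\pi'R$. Since $R\subset G\subset F$, we have $\pi G=F$.
Consequently
\begin{equation*}
\int_Rf\,d\sigma\le2\langle f\rangle_F|R|_\sigma,\qquad
\int_Rg\,d\omega\le2\int_Rg_F\,d\omega,\qquad\text{where }\
g_F^2:=\sum_{G'\in\mathcal{G}:\ \pi G'=F}\langle g\rangle_{G'}^2\mathbf{1}_{G'}
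\end{equation*}
and $g_F\ge0$. By Proposition \ref{prop:sets} and the Cauchy--Schwarz
inequality, these terms add up to at most
\begin{align*}
4\sum_{F\in\mathcal{F}}\langle f\rangle_F
\int I_\alpha^{\mathcal{D}}(\mathbf{1}_F\sigma)\,g_F\,d\omega
&\lesssim K\sum_{F\in\mathcal{F}}\langle f\rangle_F|F|_\sigma^{1/2}
\|g_F\|_{L^2(\omega)}\\
&\le K\Big(\sum_{F\in\mathcal{F}}\langle f\rangle_F^2|F|_\sigma\Big)^{1/2}
\Big(\sum_{G\in\mathcal{G}}\langle g\rangle_G^2|G|_\omega\Big)^{1/2}.
\end{align*}
Now \eqref{carleson} and its analogue for $g$ give \eqref{bilinear}, and Theorem
\ref{thm:frac} follows. \qed

\end{document}
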